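\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\title{Superintegrable systems that cannot be quantised}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Quantisation of a superintegrable system on a curved space often requires corrections to the
potential. We show that there are systems for which no correction works. In each dimension
$n\geq3$ we give analytic metrics on the sphere, arbitrarily close to the round one, whose geodesic
flows are maximally superintegrable with linear and cubic constants, but which carry no maximally
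superintegrable quantum Hamiltonian, even locally. The scalar and vector potentials are arbitrary,
and the symmetries may have any order. More generally, we determine all analytic rotationally
symmetric metrics of dimension at least three that carry such a Hamiltonian. On the sphere only
the round metrics do. The proof also gives a negative answer to the quantisation problem posed by
Matveev and Shevchishin in two dimensions.
\end{abstract}

The geodesic Hamiltonian $H$ of an $n$-dimensional metric $g$ is called (maximally)
superintegrable when it has $2n-1$ algebraically independent constants of the motion that are
polynomial in the momenta. By a \emph{quantum Hamiltonian} for $g$ we mean any second order
differential operator $P$ with principal symbol $H$ and smooth complex coefficients, defined on a
connected open set. Thus $P$ is the Laplacian $\nabla^2$ plus arbitrary terms of order one and
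zero. This covers every factor ordering, every choice of measure and every correction to the
potential. A \emph{symmetry} is a differential operator commuting with $P$, and $P$ is
superintegrable if it has $2n-1$ symmetries with algebraically independent principal symbols. We
will see that independence of the operators themselves is no weaker a requirement.

It has long been known that terms of order $\hbar^2$ may have to be added to a potential if its
constants are to survive quantisation \cite{H}. Nondegenerate second order superintegrable systems
on conformally flat spaces of dimension two and three can always be quantised \cite{KKM2006}, and
in the $n$-dimensional example of \cite{BEHRR} a multiple of the scalar curvature is enough.
Kalnins, Kress and Miller \cite{KKM} quantised a system that also needs a term built from the Weyl
tensor. Obstructions are known for the conformal Laplacian \cite{MRS}, but in the examples examined
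in \cite{CDR} they disappear when another correction is chosen. A general obstruction theory for a
prescribed set of commuting functions is given in \cite{GvS}. These results raise the question of
whether \emph{some} correction always preserves superintegrability. The difficulty in showing that
none does is that neither the correction nor the orders of the symmetries are known in advance, and
the correction need not respect any isometry or separation of variables.

We answer the question by solving it completely for the metrics
\begin{equation}
\label{metric}
 g=dx^2+r(x)^2g_0 \qquad\mbox{on } I\times S^{n-1},
\end{equation}
where $g_0$ is the unit round metric and $r$ is positive, analytic and not constant on the
interval $I$.

\begin{theorem}
Let $n\geq3$.

\noindent{\rm(a)} The geodesic Hamiltonian of (\ref{metric}) is superintegrable if and only if, on
some subinterval and for some choice of the square roots,
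\begin{equation}
\label{family}
 \frac{dx}{dr}=\sum_{j=1}^N\frac{c_j}{\sqrt{1-e_jr^2}},
\end{equation}
with distinct $e_j\in\C$ and nonzero rational $c_j$.

\noindent{\rm(b)} The metric has a superintegrable quantum Hamiltonian on some open set if and only
if (\ref{family}) holds and
\begin{equation}
\label{good}
 N=1,\qquad\mbox{or}\qquad N=2\ \mbox{ and }\ (c_1^2-c_2^2)(c_1^2e_2-c_2^2e_1)=0.
\end{equation}
\end{theorem}

\begin{corollary}
For $n\geq3$, an analytic rotationally symmetric metric on $S^n$ with a superintegrable quantum
Hamiltonian on some open set has constant curvature. In particular, for every $b>0$ the metric
\begin{equation}
\label{gb}
 g_b=\left(1-\cos\theta+\frac{\cos\theta}{\sqrt{1+b\sin^2\theta}}\right)^2d\theta^2
 +\sin^2\theta\,g_0
\end{equation}
on $S^n$ is classically superintegrable and has no superintegrable quantisation.
\end{corollary}

The classical metrics are not the new part of this statement. For $n=2$, those with a cubic
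constant were discovered by Matveev and Shevchishin \cite{MS} and studied further in
\cite{VDS,DMPS}, and Valent \cite{V} constructed families with constants of higher degree. We
include a short derivation of (a) because we need it for all $n$. The sufficiency of (\ref{good})
is an application of the recurrence relation method of \cite{KKM2011,KKM}. The main result is its
necessity. Problem~3 of \cite{MS} asks whether the cubic constant found there comes from an
operator commuting with the Laplacian, and we will see that for the non-round metrics on $S^2$ it
does not.

The obstruction lies on a hypersurface of the analytically continued metric, where $r$ is a series
in a fractional power of $x$. We first show that superintegrability forces the unknown corrections
to have formal expansions there. We then show that the symbol of each symmetry is invariant under
reflection in the hypersurface, and that the additional classical constants are not. The model for
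the second step is the known behaviour of inverse square potentials, which reflect unless the
coupling constant has the form $s(s+1)$ with $s$ an integer \cite{DG,T}. A fractional power in the
metric turns out to leave no such exceptions.

\section{The classical rotationally symmetric systems}
\label{sec:classical}

Let $\omega\in S^{n-1}\subset\mathbb{R}^n$ have conjugate momentum $v\perp\omega$, and let $p$ be
conjugate to $x$. Then
\[
 H=p^2+hL^2,\qquad h=r^{-2},\qquad L^2=|v|^2,
\]
and we fix the sign of the Poisson bracket by
\begin{equation}
\label{flow}
 \{H,\cdot\}=2p\,\partial_x-h'L^2\partial_p+h\{L^2,\cdot\}.
\end{equation}
The letter $J$ denotes any of the angular momenta $\omega_av_b-\omega_bv_a$. Together with $H$ they
give $2n-2$ independent constants, all commuting with $L^2$. Since $\nabla^2$ commutes with
rotations, these $2n-2$ can always be quantised.

Homogeneous polynomial constants of degree $M$ are Killing tensors. They are parallel sections for
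an analytic connection of finite rank, and are determined by their $M$-jet at a point \cite{W}. For
$n\geq3$ the space $I\times S^{n-1}$ is simply connected, so local constants extend globally and
those of degree $M$ form a finite dimensional $SO(n)$-module. Hence they are polynomial in
$(\omega,v,p)$ on a hypersurface $x=x_0$. This hypersurface has dimension $2n-1$ and is transverse
to the flow where $p\neq0$. It follows that algebraic and functional independence of constants are
the same, and that any $2n$ constants are algebraically dependent. The Hamiltonian vector fields of
$H$ and $L^2$ are independent. So among $2n-1$ independent constants there is one with
\begin{equation}
\label{extra}
 \{L^2,F\}\neq0,
\end{equation}
and conversely one such $F$ makes $H$ superintegrable.

We can now justify our definition of quantum independence. Suppose the symbols of the symmetries
of $P$ have transcendence degree $d$. Assign to each symbol the exponent of its initial Taylor
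monomial at a point, ordering monomials first by degree in the position variables and then
lexicographically. Symbols with linearly independent exponents are algebraically independent, so
the exponents lie in a lattice of rank at most $d$. In degree $M$ they have size at most $2M$.
Therefore the symmetries of order at most $M$ span a space of dimension $O(M^d)$. If the ordered or
symmetrised monomials in $2n-1$ symmetries are linearly independent, this forces $d\geq2n-1$.

To prove (a), restrict a constant satisfying (\ref{extra}) to $T^*(I\times S^1)$, for a great
circle on which (\ref{extra}) persists. If $\varphi$ is the angle on the circle, some Fourier
component $e^{ik\varphi}\Psi(x,p,L)$ with $k\neq0$ is a nonzero constant of the motion. At $L=1$ this
says
\[
 p\Psi_x-\tfrac12h'\Psi_p+ikh\Psi=0.
\]
On a subinterval write $\Psi=C(x)\prod_j(p-p_j(x))$. Then
\[
 p\frac{C'}{C}-\sum_j\frac{pp_j'+\frac12h'}{p-p_j}+ikh=0.
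\]
The residues show that each $p_j^2+h$ is a constant $e_j$, and what remains gives
$\sum p_j'=ikh$. Writing $p_j=-im_j/r$ with $m_j^2=1-e_jr^2$, and using $(m_j/r)'=-hr'/m_j$, we
obtain
\begin{equation}
\label{ksum}
 r'\sum_j\frac1{m_j}=k.
\end{equation}
Collecting the terms with equal $e_j$ gives (\ref{family}). Its terms are linearly independent, so
the pairs $(e_j,c_j^2)$ are determined by the metric.

Conversely, (\ref{family}) can be written as (\ref{ksum}) with $k$ a positive integer, by repeating
terms and choosing the signs of the $m_j$. Along the flow of $H/2$ the components of $L\omega-iv$
have logarithmic derivative $ihL$, and $p+iLm_j/r$ has logarithmic derivative $-ihLr'/m_j$. So
\begin{equation}
\label{W}
 W=(L\omega_1-iv_1)^k\prod_j\left(p+\frac{iLm_j}{r}\right)=W_0+LW_1
\end{equation}
is conserved for both signs of $L$. Here $W_0$ and $W_1$ contain only even powers of $L$. They are
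therefore polynomial constants, and one of them satisfies (\ref{extra}). This proves (a).

Let $\mu(r)$ be the algebraic function on the right of (\ref{family}). A \emph{wall} is a zero of
some analytic continuation of $\mu$ at a point $r_0\neq0,\infty$. At its finite branch points $\mu$
is infinite, so near a wall it is holomorphic in $r$. Measuring $x=\int\mu\,dr$ from the wall, we
find that $h$ is a power series in $x^{1/\nu}$ for an integer $\nu\geq2$,
\begin{equation}
\label{wall}
 h=h_0+h_1x^{1/\nu}+\cdots,\qquad h_0h_1\neq0.
\end{equation}

\begin{lemma}
\label{lem:wall}
If (\ref{family}) holds and (\ref{good}) does not, there is a wall.
\end{lemma}

\begin{proof}
For $\epsilon\in\{\pm1\}^N$ put $\mu_\epsilon=\sum_j\epsilon_jc_j(h-e_j)^{-1/2}$. Up to an overall
sign, each of these is a continuation of $r\mu$. Their product is a nonzero rational function of
$h$, with a pole of order $2^{N-1}$ at each $e_j$. Suppose there is no wall, so that the product
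vanishes only at $0$ and $\infty$. Let $\mu_\epsilon$ have order $h^{-1/2-\alpha_\epsilon}$ at
$\infty$ and $h^{\beta_\epsilon}$ at $0$, where we put all $\beta_\epsilon=0$ if some $e_j=0$.
Counting zeros and poles, the means over $\epsilon$ satisfy
\begin{equation}
\label{means}
 \bar\alpha+\bar\beta=\tfrac12(N-1).
\end{equation}
Now $\alpha_\epsilon\geq i$ means that $\sum_j\epsilon_jc_je_j^l=0$ for $0\leq l<i$. The same
description holds for $\beta_\epsilon$ with $c_je_j^{-1/2}$ and $e_j^{-1}$ in place of $c_j$ and
$e_j$, so the following bounds on $\bar\alpha$ also apply to $\bar\beta$. By Vandermonde's
determinant the equations are independent for $i\leq N$, and $\alpha_\epsilon\leq N-1$. A subspace
of codimension $i$ contains at most $2^{N-i}$ sign vectors. Hence $\bar\alpha<1$, and $N\leq4$.
Subtracting equations shows further that if $\epsilon$ and $\epsilon'$ differ in exactly $i\geq1$
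places, then $\min(\alpha_\epsilon,\alpha_{\epsilon'})\leq i-1$.

Let $N=4$. The pairs $\pm\epsilon$ with $\alpha_\epsilon\geq1$ differ from each other in two places.
They are thus mutually orthogonal vectors in a hyperplane, so there are at most three. At most one
has $\alpha_\epsilon\geq2$. This gives $\bar\alpha\leq(3+1+1)/8$, contradicting (\ref{means}).

Let $N=3$. At most one pair has $\alpha_\epsilon\geq1$, so (\ref{means}) requires
$\alpha_\epsilon=\beta_{\epsilon'}=2$ for some $\epsilon,\epsilon'$. Then both $\epsilon_jc_j$ and
$\epsilon_j'c_je_j^{-3/2}$ are proportional to $\prod_{i\neq j}(e_j-e_i)^{-1}$. It follows that the
$e_j^3$ are equal and that $c_1/c_2=\pm e_2^2/e_1^2$, which is not real.

For $N=2$, some $\alpha_\epsilon$ or $\beta_\epsilon$ is positive, and this is (\ref{good}).
\end{proof}

\section{Raising and lowering operators}

In this section we assume (\ref{good}), work on a subinterval where $r'\neq0$, and construct a
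superintegrable Hamiltonian. Put $\Lambda^2=-\nabla_0^2+(n-2)^2/4$, where $\nabla_0^2$ is the
Laplacian of $g_0$, and
\[
 P=\partial_x^2-h\Lambda^2+u(x),\qquad P_\lambda=\partial_x^2-\lambda^2h+u(x).
\]
Conjugation by $r^{(n-1)/2}$ brings $P$ to the form $\nabla^2+V(x)$. We first choose $u$ so that
\begin{equation}
\label{intertwine}
 P_{\lambda+k}T_\lambda=T_\lambda P_\lambda
\end{equation}
for a positive integer $k$ and a nonzero operator $T_\lambda$ in $x$ that is polynomial in
$\lambda$.

For $N=1$ we may assume $c_1>0$, and we take $u=h/(4c_1^2)$. The operator
$\partial_x-(c_1\lambda+\frac12)r'/r$ intertwines $P_\lambda$ with $P_{\lambda+1/c_1}$. If $kc_1$ is
an integer, a product of $kc_1$ such factors gives (\ref{intertwine}).

For $N=2$, number the terms so that $e_2\neq0$ and put $t=m_1/m_2$. Then
\[
 dx^2=\frac{(e_1-e_2)(c_1+c_2t)^2\,dt^2}{(1-t^2)(e_1-e_2t^2)^2},\qquad
 h\,dx^2=\frac{(e_1-e_2)(c_1+c_2t)^2\,dt^2}{(1-t^2)^2(e_1-e_2t^2)}.
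\]
Condition (\ref{good}) says that the numerator removes one of the points $\pm1$,
$\pm\sqrt{e_1/e_2}$ from the set of poles. Three points remain, or two if $e_1=0$. Let
$\chi_{tt}+U(t)\chi=0$ be the Fuchsian equation with just these singular points and with all
exponent differences zero. Choose $u$ so that the Liouville transformation $\psi=x_t^{1/2}\chi$
takes $P_\lambda\psi=E\psi$ to
\[
 \chi_{tt}+\left(U-(E+\lambda^2h)x_t^2\right)\chi=0.
\]
This is Natanzon's construction \cite{N}. The equation is hypergeometric, or Whittaker's equation
if $e_1=0$. The parameter $\lambda$ enters only through the exponent differences
$(c_1\pm c_2)\lambda$ at those of the points $t=\pm1$ that remain. Choose $k$ so that
$k(c_1\pm c_2)$ are even integers. For generic $E$ and $\lambda$, the contiguity relations
\cite[\S\S13.15, 15.5]{DLMF} give a nonzero operator $A(t)+B(t)\partial_t$, with poles only at the
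singular points, taking solutions for $\lambda$ to solutions for $\lambda+k$. The conditions on the
rational functions $A$ and $B$ are linear over $\C(E,\lambda)$, so we may take them polynomial in
$E$ and $\lambda$. Returning to $x$ and replacing $E$ by $P_\lambda$, placed on the right, gives
$T_\lambda$.

For the angular part let $\zeta=\omega_1+i\omega_2$ and
$Y_\lambda=[\Lambda^2,\zeta]+(2\lambda-1)\zeta$. Let $\Upsilon$ be a spherical harmonic with
$\Lambda^2\Upsilon=\lambda^2\Upsilon$, for either sign of $\lambda$. Then
$\zeta\Upsilon=\Upsilon_++\Upsilon_-$ with eigenvalues $(\lambda\pm1)^2$, and
$Y_\lambda\Upsilon=4\lambda\Upsilon_+$. Write
\[
 T_\lambda Y_{\lambda+k-1}\cdots Y_{\lambda+1}Y_\lambda=Q_+(\lambda^2)+\lambda Q_-(\lambda^2)
\]
and replace $\lambda^2$ by $\Lambda^2$ on the right, to obtain differential operators $Q_\pm$. They
are not both zero, as one sees by acting on $f(x)\zeta^l$ with $l$ large. Acting on all products
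$f(x)\Upsilon$, and using both signs of $\lambda$, we find
\[
 [P,Q_\pm]=0,\qquad [\Lambda^2,Q_+]=k^2Q_++2kQ_-\Lambda^2,\qquad [\Lambda^2,Q_-]=2kQ_++k^2Q_-.
\]
If both principal symbols commuted with $L^2$, the last two relations would give
$\mathop{\rm ord}Q_-+2\leq\mathop{\rm ord}Q_+\leq\mathop{\rm ord}Q_-$. So one symbol satisfies
(\ref{extra}), and $P$ is superintegrable.

\section{Constraining the quantum corrections}
\label{sec:corrections}

Now let $P$ be any superintegrable quantum Hamiltonian for (\ref{metric}), with symmetries
$Q_1,\dots,Q_{2n-1}$ having independent symbols $F_i$. By part (a), equation (\ref{family}) holds.
We suppose that there is a wall. By Lemma~\ref{lem:wall}, the theorem will be proved when we reach
a contradiction.

Let $y_j$ be stereographic coordinates on $S^{n-1}$, with momenta $q_j$, so that
$L^2=\gamma^{jl}(y)q_jq_l$. After shrinking the domain and conjugating by a nonvanishing function,
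we have
\begin{equation}
\label{gauge}
 P=\partial_x^2+h\gamma^{jl}\partial_j\partial_l+a^j\partial_j+u,\qquad
 \partial_j=\partial/\partial y_j.
\end{equation}
The functions $a^j$ and $u$ are only smooth, and their domain is nowhere near the wall. We will
therefore carry them there by algebraic means.

Let $K_0\subset K$ be the algebraic closures of $\C(y)$ and $\C(r,y)$, with the commuting
derivations $\partial_x=\mu^{-1}\partial_r$ and $\partial_j$. Each $F_i$ is algebraic over the
constants $H$, $J$, $W_0$, $W_1$. By interpolation in the momenta, its coefficients are algebraic
over $\C(r,y)$. These coefficients and the $m_j$ generate a finite extension of $\C(r,y)$, and the
smooth functions defined on dense open subsets of the domain form a differential algebra over this
field. In characteristic zero a maximal differential ideal is prime. We divide by such an ideal and
take the algebraic closure $\cK\supset K$ of the field of fractions. The operators $P$ and $Q_i$ now
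have coefficients in $\cK$. They have the same principal symbols as before, and $[P,Q_i]=0$.

Let $\cF\subset\cK$ be the set of elements that satisfy a nonzero homogeneous linear differential
equation in $\partial_x$ alone, with coefficients in $K$. It is the union of the finite dimensional
$\partial_x$-stable $K$-subspaces, and so is a $K$-algebra closed under all the derivations. Put
$\cN=\cK/\cF$. No nonzero element of $\cN$ is annihilated by a nonzero element of $K[\partial_x]$.

We will use the following standard facts. Suppose finitely many elements of $\cN$ satisfy a
homogeneous first order linear system over $K$. Let $\cM$ be the module they generate over the ring
of differential operators, filtered by order. The support of the $K[\xi]$-module
$\mathop{\rm gr}\cM$ is a cone, contained in the set of covectors $\xi$ at which the symbol of the
system is not injective. If the support is contained in $\{0\}$, then $\dim_K\cM<\infty$, and hence
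$\cM=0$. Thus
\begin{equation}
\label{finite}
 \mbox{\emph{a system with injective symbol for all $\xi\neq0$ has only the zero solution in $\cN$.}}
\end{equation}
The same holds with the derivations replaced by any independent commuting vector fields that
include $\partial_x$. Finally, by Gabber's theorem \cite{G}, the radical of the annihilator of
$\mathop{\rm gr}\cM$ is closed under the Poisson bracket.

\begin{lemma}
\label{lem:divide}
Let $D\in K[p,q]$ be a nonzero homogeneous constant of the motion, and let $R\in\cN[p,q]$ be
homogeneous. If $\{H,R\}$ is divisible by $D$, then so is $R$.
\end{lemma}

\begin{proof}
Each irreducible factor $d$ of $D$ divides $\{H,d\}$. Removing the factors one at a time, it is
enough to show that, for any linear form $\alpha\in K[p,q]$,
\begin{equation}
\label{twisted}
 \{H,R\}+\alpha R\equiv0\pmod d
\end{equation}
implies $R\equiv0\pmod d$. Regard (\ref{twisted}) as a first order system for the coefficients of
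$R$ in a basis of the integral domain $K[p,q]/(d)$. Let $X$ be the velocity vector, whose components
are the derivatives of $H$ with respect to the momenta. The symbol at $\xi$ is multiplication by
the linear form $\xi(X)$. If $\deg d\geq2$ this is injective for all $\xi\neq0$, and (\ref{finite})
applies.

Suppose then that $d=\eta(X)$ is linear, and that the coefficients generate a module $\cM\neq0$.
The support of $\mathop{\rm gr}\cM$ must be the line through $\eta$. The ideal of this line is
generated by the symbols of the vector fields in $\Delta=\ker\eta$. By Gabber's theorem $\Delta$ is
involutive, so the skew part of $\nabla\eta$ vanishes on $\Delta$. The symmetric part also vanishes
there, because $d$ divides $\{H,d\}=(\nabla\eta)(X,X)$. So $\Delta$ is totally geodesic, and the
curvature tensor satisfies $\mathrm{Rm}(A,B,C,\eta^\sharp)=0$ for $A,B,C\in\Delta$.

The tangential and radial sectional curvatures are $\kappa_1=(1-r'^2)/r^2$ and $\kappa_2=-r''/r$,
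and $\kappa_1'=2(\kappa_2-\kappa_1)r'/r$. Since $\kappa_1$ has a pole at the wall,
$\kappa_1\neq\kappa_2$. With a subscript $x$ denoting the radial component, the curvature condition
reads
\[
 (\kappa_2-\kappa_1)\,\eta_x\,g(B_xA-A_xB,\,C)=0\qquad(A,B,C\in\Delta).
\]
Suppose $\eta_x\neq0$. Then $B_xA-A_xB$ is a multiple of $\eta^\sharp$ with no radial component, so
it is zero. As $\dim\Delta=n-1\geq2$, this forces $\Delta=\ker dx$, and $d$ is proportional to $p$.
But $p$ does not divide $\{H,p\}=-h'L^2$. Hence $\eta_x=0$.

After renumbering and scaling, $\eta=dy_{n-1}+\sum_{j<n-1}\eta_jdy_j$. The fields $\partial_x$ and
$\partial_j-\eta_j\partial_{n-1}$ are a basis of $\Delta$, and they commute because $\Delta$ is
involutive. Modulo $d$ the vector $X$ lies in $\Delta$, so (\ref{twisted}) involves only these
fields. Its symbol is injective at each nonzero covector on $\Delta$. By (\ref{finite}), $\cM=0$.
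\end{proof}

\begin{lemma}
\label{lem:finite}
All coefficients of $P$ and of the $Q_i$ lie in $\cF$.
\end{lemma}

\begin{proof}
Write operators with their derivatives on the right, and replace $\partial_x,\partial_j$ by
$p,q_j$. With $\pi=(p,q)$, composition is given by
\begin{equation}
\label{compose}
 A\circ B=\sum_\alpha\frac1{\alpha!}\,\partial_\pi^\alpha A\;\partial^\alpha B.
\end{equation}
Let $P^{(l)}$ and $Q_i^{(l)}$ be the homogeneous parts lying $l$ degrees below the top. We use
induction on $l$, the case $l=0$ being known. Let $f$ and $G_i$ be the images of $P^{(l)}$ and
$Q_i^{(l)}$ in $\cN[p,q]$. By (\ref{gauge}), $f$ does not contain $p$, has degree $2-l$, and is zero
for $l>2$. Since $\cF$ is a differential algebra, the part of $[P,Q_i]=0$ of degree $\deg F_i+1-l$
gives
\begin{equation}
\label{linear}
 \{H,G_i\}+\{f,F_i\}=0.
\end{equation}

Each $J$ satisfies a weighted homogeneous relation $\Pi(J,F_1,\dots,F_{2n-1})=0$ with constant
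coefficients. If we take it of least degree in $J$, then $D=\partial\Pi/\partial J$ is a nonzero
constant of the motion. With $\Pi_i=\partial\Pi/\partial F_i$,
\[
 D\{f,J\}=-\sum_i\Pi_i\{f,F_i\}=\Bigl\{H,\sum_i\Pi_iG_i\Bigr\}.
\]
By Lemma~\ref{lem:divide}, $\sum\Pi_iG_i=DG$, and so $\{f,J\}=\{H,G\}$ with $G$ of degree $1-l$. If
$l>1$ then $G=0$. If $l=1$, the coefficient of $p$ gives $\partial_xG=0$, and again $G=0$. Thus
\begin{equation}
\label{invariant}
 \{f,J\}=0\quad\mbox{for all }J.
\end{equation}

Choose $i$ so that $F_i$ satisfies (\ref{extra}). The constant $\{L^2,F_i\}$ cannot vanish on the
hypersurface $p=0$, which is transverse to the flow. By (\ref{flow}), $\partial_pF_i$ does not vanish
identically there either. Consider the system formed by (\ref{invariant}) and the $i$th equation
(\ref{linear}), and let $(\hat f,\hat G)$ be in the kernel of its symbol at
$\xi=(\xi_x,\xi_y)\neq0$. If $\xi_y\neq0$, then (\ref{invariant}) gives $\hat f=0$. If $\xi_y=0$,
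then $2p\hat G=\hat f\,\partial_pF_i$, and putting $p=0$ gives $\hat f=0$. In both cases $\hat G=0$
follows. So $f=0$ by (\ref{finite}). Now every $G_i$ satisfies $\{H,G_i\}=0$, and vanishes by
(\ref{finite}).
\end{proof}

Expansion at the wall embeds $K$ in the field of Puiseux series in $x$ over $K_0$. Let $S_0$ be the
ring generated over $K_0((x))$ by the formal \emph{monomials}
\[
 e^{\Theta}x^\sigma(\log x)^l,\qquad
 \Theta\in\bigcup_{m\geq1}x^{-1/m}K_0[x^{-1/m}],\quad\sigma\in K_0,\quad l=0,1,2,\dots.
\]
The derivations act on $S_0$ by the usual rules. By the Hukuhara--Turrittin theorem
\cite[\S\S3.1, 3.2]{PS}, $S_0$ is an integral domain, the kernel of $\partial_x$ in its field of
fractions $S_0'$ is $K_0$, and every linear equation in $\partial_x$ with Puiseux coefficients has a
fundamental system of solutions in $S_0$.

\begin{lemma}
\label{lem:formal}
There are a differential field $K_1\supset K_0$ with $\partial_xK_1=0$ and a homomorphism of
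differential $K$-algebras $\cF\to S=K_1\otimes_{K_0}S_0$.
\end{lemma}

\begin{proof}
Let $C$ be the kernel of $\partial_x$ in $\cF\otimes_KS_0'$. It is a nonzero $K_0$-algebra, stable
under the $\partial_j$. Elements of $C$ that are linearly independent over $K_0$ remain so over
$S_0'$, as one sees by differentiating a shortest relation. So $C$ and $S_0$ generate a copy of
$C\otimes_{K_0}S_0$. Given $f\in\cF$, take a fundamental system in $S_0$ for its equation. Inverting
the Wronskian matrix expresses $f$ as a combination of these solutions with coefficients in $C$.
Hence $\cF$ maps into $C\otimes_{K_0}S_0$. Take for $K_1$ the field of fractions of $C$ modulo a
maximal differential ideal.
\end{proof}

\section{The obstruction}
\label{sec:obstruction}

By the last two lemmas we have commuting operators $P$ and $Q$ with coefficients in $S$, where $P$
has the form (\ref{gauge}) and the symbol $F\in K[p,q]$ of $Q$ satisfies (\ref{extra}). We show that
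the classical and quantum equations make opposite demands on $F$ at the wall.

\begin{lemma}
\label{lem:odd}
The coefficients of $F$ are power series in $x^{1/\nu}$, and $F|_{x=0}$ is not even in $p$.
\end{lemma}

\begin{proof}
Use $z=h-h_0$ as coordinate, and put $Z=\{L^2,\cdot\}$ and $Y=2p\,\partial_z-L^2\partial_p$. By
(\ref{flow}) and (\ref{wall}),
\begin{equation}
\label{YZ}
 YF+\rho(z)ZF=0,\qquad \rho=h\frac{dx}{dz}=\rho_0z^{\nu-1}+\cdots,\quad\rho_0\neq0.
\end{equation}
Split the Puiseux series of $F$ according to the class of the exponent of $z$ modulo $\mathbb{Z}$.
Each nonzero piece solves (\ref{YZ}), and the term $2p\,\partial_z$ shows that its lowest exponent is
zero. So $F$ is a power series in $z$.

Give $p$ weight $1$ and $z$ weight $2$, and treat $K_0(q)$ as scalars. Then $Y$ lowers weight by
one. In the variables $p$ and $w=p^2+L^2z$ it is $-L^2\partial_p$. The nonzero series $ZF$ also
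solves (\ref{YZ}), so its part of lowest weight is annihilated by $Y$ and equals $Cw^i$ with
$C\neq0$. The part $\tilde F$ of $F$ of the odd weight $2i+2\nu-1$ then satisfies
$Y\tilde F=-\rho_0Cz^{\nu-1}w^i$. Hence
\[
 \tilde F=\frac{\rho_0C}{L^{2\nu}}\,w^i\int_0^p(w-\tau^2)^{\nu-1}d\tau.
\]
At $z=0$ we have $w=p^2$, and this is a nonzero multiple of $p^{2i+2\nu-1}$.
\end{proof}

\begin{lemma}
\label{lem:even}
$F|_{x=0}$ is even in $p$.
\end{lemma}

\begin{proof}
Choose total orders on the $\mathbb{Q}$-vector space of the exponents $\Theta$ and on the
$\mathbb{Q}$-vector space $K_0$, the latter with $1>0$. Order the monomials lexicographically by
$(\Theta,-\sigma,l)$. Every nonzero element of $S$ has a largest monomial, and we use it to compare
elements, writing $\prec$ and $\preceq$. For example $x\prec1\prec\log x\prec x^{-1}$.
Differentiating monomials shows that
\begin{equation}
\label{small}
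 f\preceq1\quad\Longrightarrow\quad x\partial_xf\prec1\ \mbox{ and }\ \partial_jf\preceq1.
\end{equation}
For each nonzero coefficient of $P^{(i)}$ or $Q^{(i)}$ with $i\geq1$, take the $i$th root of its
largest monomial. Let $\fm$ be the largest among these roots and $x^{-1}$. All coefficients of
$P^{(i)}$ and $Q^{(i)}$ are then $\preceq\fm^i$, for every $i\geq0$. Let $M$ be the order of $Q$.

\medskip
\noindent\emph{The case $\fm\succ x^{-1}$.}
In this case we adjoin rational powers of $\log x$, which does not affect (\ref{small}). Let
$\delta$ be the leading term of $\partial_x\fm/\fm$. It is the leading term of $\partial_x\Theta$ if
$\fm$ has an exponential factor $e^\Theta$, and is $\sigma/x$ with $\sigma\leq-1$ otherwise. Thus
$x^{-1}\preceq\delta\prec\fm$ and $\partial_j\fm/\fm\prec\delta$. If $f-c\,\fm^i\prec\fm^i$ with
$c\in K_1$, then (\ref{small}) gives
\[
 \partial_xf-ic\,\delta\fm^i\prec\delta\fm^i,\qquad \partial_jf\prec\delta\fm^i,\qquad
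 \partial^\alpha f\preceq\delta^{|\alpha|}\fm^i.
\]
Let $\bar P^{(i)}$ and $\bar Q^{(i)}$ be the coefficients of $\fm^i$ in $P^{(i)}$ and $Q^{(i)}$, and
put $\bar P=\sum\bar P^{(i)}t^i$ and $\bar Q=\sum\bar Q^{(i)}t^i$. In the part of $[P,Q]$ of degree
$M+1-i$, the terms of (\ref{compose}) with $|\alpha|\geq2$ or with a $y$-derivative are
$\prec\delta\fm^i$. The coefficients of $\delta\fm^i$ therefore give
\[
 \bar P_p\bar Q_t-\bar P_t\bar Q_p=0,\qquad \bar P=p^2+V(q,t).
\]
If $V_t=0$ then $\bar Q_t=0$, contrary to the choice of $\fm$. So $V_t\neq0$. Write
$\bar Q=A(E,q,t)+pB(E,q,t)$, with $A$ and $B$ polynomials and $E=\bar P$. The part of the equation
that is even in $p$ gives $\partial_t\bigl((E-V)B^2\bigr)=0$. Comparing degrees in $t$ shows that
$B=0$. So $F|_{x=0}=\bar Q|_{t=0}$ is even.

\medskip
\noindent\emph{The case $\fm=x^{-1}$.}
Suppose $F|_{x=0}$ is not even. Say that a term $i$ degrees below the top has \emph{relative size}
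$\fn$ if its monomial is $\fn x^{-i}$. For $[P,Q]$ we take the top degree to be $M+2$. Every term of
$P$ and $Q$ has relative size $\preceq1$. Let $P_0$ and $Q_0$ be the parts of relative size $1$.
Thus
\[
 P_0=\partial_x^2+h_0L^2+\frac{\alpha}{x}+\frac{\beta}{x^2},\qquad \alpha\in K_1[q],\quad\beta\in K_1.
\]
Let $\fn$ be the largest relative size occurring in $P-P_0$ or $Q-Q_0$. Since $P$ contains the term
$h_1x^{1/\nu}L^2$, we have $x^{1/\nu}\preceq\fn\prec1$. So $\fn=x^\sigma(\log x)^l$ with
$0<\sigma\leq1/\nu$. In particular $\sigma$ is not an integer, and $x\prec\fn$. Write the parts of
relative size $\fn$ as $(\log x)^lP_*$ and $(\log x)^lQ_*$, where
\[
 P_*=x^\sigma\left(w_0+\frac{w_1}{x}+\frac{w_2}{x^2}\right),\qquad w_0,w_1,w_2\in K_1[q].
\]
By (\ref{small}), the terms of (\ref{compose}) with a $y$-derivative have relative size
$\preceq x$. We may therefore treat the $q_j$ as parameters, and we obtain the identities of
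ordinary differential operators
\[
 [P_0,Q_0]=0,\qquad [P_0,Q_*]+[P_*,Q_0]=0.
\]
If $P_*=0$, then $Q_*\neq0$ commutes with $P_0$, and its leading coefficient is independent of $x$.
This is impossible since $\sigma\notin\mathbb{Z}$. So $P_*\neq0$.

Let $\kappa$ be an indeterminate, let $\varepsilon^2=0$, and put
\[
 V=V_0+\varepsilon P_*,\qquad V_0=-\kappa^2+\frac\alpha x+\frac\beta{x^2}.
\]
Divide $Q_0+\varepsilon Q_*$ on the right by $\partial_x^2+V$, with remainder $B\partial_x+A$.
Commutativity gives $B''+2A'=0$ and $A''=2VB'+V'B$. With $B=B_0+\varepsilon B_*$ and
$\cL=\partial_x^3+4V_0\partial_x+2V_0'$, it follows that
\begin{equation}
\label{B}
 \cL B_0=0,\qquad \cL B_*=-4P_*B_0'-2P_*'B_0.
\end{equation}
Both $B_0=\sum_jb_jx^{-j}$ and $x^{-\sigma}B_*$ are polynomials in $x^{-1}$. Setting $x^{-1}=0$ is a
homomorphism that takes $Q_0$ to $F|_{x=0}$. So $\kappa b_0$ is the odd part of $F|_{x=0}$ at
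$p=\kappa$, and $b_0\neq0$. The first equation in (\ref{B}) reads
\[
 4\kappa^2j\,b_j=(4j-2)\alpha\,b_{j-1}+(j-1)\bigl(j(j-2)+4\beta\bigr)b_{j-2}.
\]
If $\alpha\neq0$, then $b_j/b_0$ has degree exactly $j$ in $\kappa^{-2}$, and the sequence does not
terminate. So $\alpha=0$, and termination now requires $\beta=-s(s+1)$ with $s$ a nonnegative
integer.

The equation $\psi''+V_0\psi=0$ therefore has a solution $\psi=e^{\kappa x}\chi(1/(\kappa x))$,
where $\chi$ is a polynomial with rational coefficients and $\chi(0)=1$. We work in the space of
finite sums of terms $e^{2\kappa x}x^\tau$, $\tau\in\sigma+\mathbb{Z}$, over $K_1(q,\kappa)$, and
write $\equiv$ for equality modulo derivatives. The operator $\cL$ is skew-adjoint and annihilates
$\psi^2$. So the second equation in (\ref{B}) gives
\[
 0\equiv\psi^2(4P_*B_0'+2P_*'B_0)\equiv-4P_*\psi\left(B_0\psi'-\tfrac12B_0'\psi\right).
\]
The last bracket solves the same equation as $\psi$. It is $e^{\kappa x}$ times a polynomial in
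$x^{-1}$ with constant term $\kappa b_0$, and so it equals $\kappa b_0\psi$. Hence
\begin{equation}
\label{moment}
 P_*\psi^2\equiv0.
\end{equation}

The relations in the quotient space are
$e^{2\kappa x}x^{\tau-1}\equiv-(2\kappa/\tau)e^{2\kappa x}x^\tau$. As no $\tau$ is an integer, the
quotient is one-dimensional and each $e^{2\kappa x}x^\tau$ spans it. If $\chi(t)^2=\sum\chi_jt^j$,
then
\[
 x^\tau\psi^2\equiv\phi(\tau)\,e^{2\kappa x}x^\tau,\qquad
 \phi(\tau)=\sum_j\frac{(-2)^j\chi_j}{\tau(\tau-1)\cdots(\tau-j+1)},
\]
where $\phi$ is a rational function with $\phi(\infty)=1$. The relation
$\psi^2\cL x^{\tau+1}\equiv0$ becomes
\[
 (\tau^2-1)\,\phi(\tau)=\bigl(\tau^2-(2s+1)^2\bigr)\,\phi(\tau-2).
\]
One zero of $\phi$ in $\sigma+\mathbb{Z}$ would thus produce infinitely many, so there is none.
Now (\ref{moment}) says that
\[
 w_0\,\phi(\sigma)-\frac{2\kappa}{\sigma}\,w_1\,\phi(\sigma-1)
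 +\frac{4\kappa^2}{\sigma(\sigma-1)}\,w_2\,\phi(\sigma-2)=0.
\]
Since $\kappa$ is an indeterminate, $w_0=w_1=w_2=0$. This contradicts $P_*\neq0$.
\end{proof}

Lemmas \ref{lem:odd} and \ref{lem:even} contradict each other. A metric with a wall therefore has
no superintegrable quantum Hamiltonian, and the theorem is proved.

\section{An example}

Take $r=\sin\theta$ and $m=\sqrt{1+b\sin^2\theta}$. The metric (\ref{gb}) is the case
\[
 N=3,\qquad(e_1,e_2,e_3)=(1,0,-b),\qquad(c_1,c_2,c_3)=(1,-1,1)
\]
of (\ref{family}). The factor $1-\cos\theta+\cos\theta/m$ is a positive analytic function of
$\cos\theta$, equal to $1$ at both poles. So $g_b$ differs from the round metric by an analytic
multiple of $(d\cos\theta)^2$. It is therefore analytic on $S^n$, and it tends to the round metric
as $b\to0$. Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of $\cot\theta$,
$-1/\sin\theta$ and $m/\sin\theta$. Then (\ref{W}) gives the conserved cubic vector
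\[
 (p^3-\sigma_2L^2p)\,\omega+(\sigma_1p^2-\sigma_3L^2)\,v,
\]
whose components extend over the poles as Killing tensors. A wall occurs on the sheet where
$m=\cos\theta/(\cos\theta-1)$, at the unique root in $0<\cos\theta<1$ of
\[
 b(1-\cos\theta)^3(1+\cos\theta)+1-2\cos\theta=0.
\]
There $m<0$, so the wall is not visible on the sphere itself.

To finish the proof of the corollary, suppose an analytic metric on the sphere satisfies
(\ref{family}) with $N\leq2$. The relation continues analytically along a meridian. At the first
pole choose all $m_j=1$, so that smoothness gives $\sum c_j=1$. If $N=1$, the curvature is the
constant $e_1$. If $N=2$, then $r$ increases until one square root, say $m_1$, vanishes and changes
sign. After that $r$ decreases to zero. Smoothness at the second pole gives $-c_1+c_2=-1$, so
$c_2=0$, which is excluded. Every non-round superintegrable metric of this type on the sphere thus
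has $N\geq3$.

The hypothesis $n\geq3$ entered the proof of necessity in only two places. It made local constants
global in Section~\ref{sec:classical}, and it was used in Lemma~\ref{lem:divide}, whose only purpose
was to give $\{f,J\}=\{H,G\}$. Let $n=2$, let the operators be defined on all of $I\times S^1$, and
suppose that $J$ is itself the symbol of a symmetry. We may then take $J$ as one of the $F_i$, and
neither step is needed. So (\ref{good}) is again necessary. This applies to $P=\nabla^2$. For the
non-round metrics on $S^2$ in \cite{MS,V}, it follows that the additional constant is not the
symbol of any differential operator commuting with the Laplacian.

\section{Conclusion}

Corrections of the kind found in \cite{KKM} do not always exist. In every dimension $n\geq3$ there
are superintegrable systems on compact, conformally flat, positively curved spaces for which any
quantum Hamiltonian has at most $2n-2$ independent symmetries, the number already attained by the
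Laplacian. Among rotationally symmetric spaces this is the usual situation. The classical systems
come in families with arbitrarily many parameters, and the only ones that can be quantised are
those whose radial equation can be made hypergeometric or confluent hypergeometric.

Two cases are not covered. In dimension two we assumed that the rotational symmetry survives,
because every surface has many geodesic foliations and the proof of Lemma~\ref{lem:divide} breaks
down. We have also kept the principal symbol fixed, so nothing is claimed about quantisations that
deform the metric itself or add terms of order higher than two.

\end{document}
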